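\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\vmax}{v_{\rm max}}
\newcommand{\vmin}{v_{\rm min}}
\newcommand{\fmin}{f_{\rm min}}

\title{Dark Matter Scattering in Rapidity Space:\\ Exponentially Convergent Partial Rate Matrices for Arbitrary Halos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partial rate matrix gives the dark matter (DM) scattering rate in an anisotropic detector for all orientations at once. We evaluate it in a rapidity variable in which the kinematic scattering matrix is the identity. For transitions out of an exponentially localized ground state, the resulting series converges exponentially, with an explicit relative error bound that is the same for every velocity distribution, mediator mass and detector orientation. A halo given as a list of velocities of any length, with speeds specified to $D$ binary digits, is tabulated once. Each DM model then costs $O(D\log^4(1/\varepsilon))$ operations at accuracy $\varepsilon$. By contrast, we prove that any method that uses the same $N$ expansion coefficients of the halo for every DM mass has a worst-case error of at least a constant times $1/N$.
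\end{abstract}

\tableofcontents

\section{Introduction}

A search for daily modulation needs the dark matter (DM) scattering rate for a very large number of particle models, halo models and detector orientations. Refs.~\cite{PRM,WH} showed that one object, the partial rate matrix, holds all of the orientation dependence. The VSDM packages~\cite{VSDM} compute it by expanding the velocity distribution and the material form factor in spherical Haar wavelets. In this paper we compute the same matrix with a proven error bound, at a cost per DM model that grows only as a power of $\log(1/\varepsilon)$ at accuracy $\varepsilon$. The bound requires the target to be localized, as atoms and molecules are, but it requires no smoothness of the halo. We also prove that a fixed expansion of the halo, in wavelets or in any other basis, needs a number of terms that grows as a power of $1/\varepsilon$.

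The rest of this section describes the problem, reviews the rate integral, and sets out the scope of the method. Section~\ref{sec:method} states the results and derives the new rate calculation. Section~\ref{sec:lower} proves the lower bound for fixed expansions, and Section~\ref{sec:performance} gives operation counts and a worked example. The appendices contain the approximation theorems that we quote and the analysis of the halo table.

\paragraph{Units:} We set $\hbar=c=1$ and follow the conventions of Ref.~\cite{VSDM}. We abbreviate $\ell_{\rm max}$ as $L$.

\subsection{The Problem That the Rapidity Basis Solves}

In VSDM the partial rate matrix is a double sum over radial wavelets,
\begin{equation}
K^{(\ell)}_{mm'}\propto\sum_{n<N_v}\sum_{n'<N_q}\langle g_\chi|n\ell m\rangle\,\mathcal I^{(\ell)}_{nn'}\,\langle n'\ell m'|f^2\rangle .
\label{eq:vsdm}
\end{equation}
The kinematic scattering matrix $\mathcal I$ has $N_vN_q(L+1)$ entries, which are recomputed for each DM mass, mediator and energy. Once the projections have been saved, this step dominates the benchmark of Ref.~\cite{VSDM}. Its closed form covers monomial form factors $F_{\rm DM}^2\propto q^av^b$, but not a mediator of finite mass.

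There is also a problem of accuracy. The cutoffs $N_v$, $N_q$ and $L$ are chosen by watching the sums converge, and a choice that works for one halo can fail for another. For example, two parallel cold streams whose speeds lie in the same cell of the finest wavelet grid have identical coefficients. If the kinematic threshold falls between them, one stream scatters and the other does not.

Two other bases have been introduced since Ref.~\cite{VSDM}. Ref.~\cite{Zebra} expands the halo in Zernike functions, which converge quickly for smooth distributions and have closed-form Radon transforms. Ref.~\cite{LogWave} spaces the momentum wavelets uniformly in $\log q$, to cover the wide range of scales in phonon scattering. Both methods reduce the halo to one list of coefficients that serves for all DM masses. We will see that this shared feature limits the rate of convergence, whichever basis is used. We know of no earlier bound on the error in the rate that holds for arbitrary halos.

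\subsection{Review: The Scattering Rate and the Radon Transform}

Fix an energy transfer $E>0$. For a discrete transition, let $f^2(\vec q)\geq0$ be the form factor $f^2_{g\to s}(\vec q)$ and let $R$ be the rate. For a continuum of final states, read $f^2$ as $f_S^2(\vec q,E)$ and $R$ as $dR/dE$. At detector orientation $\mathcal R\in SO(3)$,
\begin{equation}
R(\mathcal R)=\frac{N_T\rho_\chi\bar\sigma_0}{4\pi\mu_\chi^2m_\chi}\int\!d^3q\,d^3v\;g_\chi(\vec v)\,F_{\rm DM}^2(q)\,f^2(\mathcal R^{-1}\vec q)\;\delta\Big(E+\frac{q^2}{2m_\chi}-\vec q\cdot\vec v\Big).
\label{eq:rate}
\end{equation}
Here $N_T$ counts the targets, $\rho_\chi$ is the DM density, $\bar\sigma_0$ is a reference cross section, and $\mu_\chi$ is the reduced mass. We write $\langle R\rangle$ for the average of $R(\mathcal R)$ over $SO(3)$. The partial rate matrix satisfies~\cite{PRM}
\begin{equation}
R(\mathcal R)=N_T\rho_\chi\bar\sigma_0\sum_{\ell mm'}G^{(\ell)}_{mm'}(\mathcal R)\,K^{(\ell)}_{mm'},
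\label{eq:GK}
\end{equation}
where the orthogonal matrices $G^{(\ell)}$ rotate the real spherical harmonics: $\mathcal R\cdot Y_{\ell m'}=\sum_mG^{(\ell)}_{mm'}Y_{\ell m}$.

\paragraph{Kinematics:} A momentum transfer $q$ requires a speed of at least $\vmin(q)=E/q+q/(2m_\chi)$. This is smallest at $q=q_\star$, where it equals the threshold speed $v_\star$:
\begin{equation}
q_\star=\sqrt{2m_\chi E},\qquad v_\star=q_\star/m_\chi .
\end{equation}

\paragraph{The Integrated Velocity Distribution:} The halo enters \eqref{eq:rate} only through its Radon transform~\cite{Gondolo}, which we use in the following form. For a function $\psi$ on the sphere, let $\psi^\circ(z,\hat v)$ be its mean over the circle $\hat q\cdot\hat v=z$. For $w>0$, define
\begin{equation}
\eta[w;\psi]\equiv\int\!\frac{d^3v}{v}\,g_\chi(\vec v)\,\Theta(v-w)\,\psi^\circ(w/v,\hat v).
\label{eq:etapsi}
\end{equation}
The usual mean inverse speed is $\eta(w)=\eta[w;1]$. Because $g_\chi$ is nonnegative,
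\begin{equation}
\big|\eta[w;\psi]\big|\leq\eta(w)\,\sup|\psi| .
\label{eq:positivity}
\end{equation}
By the Funk--Hecke formula $Y^\circ_{\ell m}=P_\ell(z)Y_{\ell m}(\hat v)$, the multipoles of the Radon transform are
\begin{equation}
\eta_{\ell m}(w)\equiv\eta[w;Y_{\ell m}]=\int\!\frac{d^3v}{v}\,g_\chi(\vec v)\,\Theta(v-w)\,P_\ell(w/v)\,Y_{\ell m}(\hat v).
\label{eq:etalm}
\end{equation}
They do not depend on the DM particle model. Integrating the $\delta$ function in \eqref{eq:rate} over $\hat q$ produces a circle average times $2\pi/(qv)$, so that
\begin{equation}
R(\mathcal R)=R_0\int\!q\,dq\,F_{\rm DM}^2(q)\;\eta\big[\vmin(q);\,\mathcal R\cdot f^2(q\hat q)\big],
\qquad R_0\equiv\frac{N_T\rho_\chi\bar\sigma_0}{2\mu_\chi^2m_\chi}.
\label{eq:radon}
\end{equation}
This pairing of halo and target is known. Its multipole form appears, for example, in Refs.~\cite{Zebra,Aniso}.

\subsection{What the Method Does and Does Not Provide}

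The guarantee of exponential convergence for every halo applies to localized targets. The sharp band structure or phonon spectrum of a crystal generally violates this assumption, and Section~\ref{sec:rough} gives the weaker statements that hold in that case. Like VSDM, we treat nonrelativistic DM with unpolarized spins, one energy at a time.

This paper contains no implementation and no timing measurements. Operation counts assume exact arithmetic, with elementary functions at unit cost, and we do not analyze rounding errors. The constants in the cost depend on the target and on the range of DM masses, and they grow for heavy DM.

\section{Rapidity Space Rate Calculation}
\label{sec:method}

We state the results first and derive them afterwards. Assume $v_\star<\vmax$, since the rate vanishes otherwise, and define
\begin{equation}
\xi\equiv\arccosh(\vmax/v_\star),\qquad q_+\equiv q_\star e^{\xi}\leq2m_\chi\vmax .
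\end{equation}
An overbar denotes an average over $\hat q$. We make four assumptions:
\begin{itemize}
\item $g_\chi$ is a normalized, nonnegative distribution supported on $|\vec v|\leq\vmax$. It may contain $\delta$ functions.
\item The mediator has any mass $0\leq m_\phi\leq\infty$, with $F_{\rm DM}(q)=(q_{\rm ref}^2+m_\phi^2)/(q^2+m_\phi^2)$.
\item The target is localized: for some $\kappa>0$,
\begin{equation}
f^2(\vec q)=\int\!d^3r\,C(\vec r)\,e^{i\vec q\cdot\vec r},\qquad M\equiv\int\!d^3r\,|C(\vec r)|\,e^{\kappa r}<\infty .
\label{eq:local}
\end{equation}
\item The response does not vanish on both kinematic branches at once:
\begin{equation}
\fmin\equiv\min_{0\leq y\leq\xi}\Big[\,\overline{f^2}(q_\star e^{y})+\overline{f^2}(q_\star e^{-y})\Big]>0 .
\label{eq:fmin}
\end{equation}
\end{itemize}

Condition \eqref{eq:local} holds for every discrete transition out of an exponentially localized ground state. For $N_e$ electrons, $f^2$ is the squared modulus of the Fourier transform of the transition density $\rho_s$, so $C$ is the autocorrelation of $\rho_s$. The Cauchy--Schwarz inequality then gives
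\begin{equation}
M\leq\Big(\int\!d^3r\,|\rho_s|\,e^{\kappa r}\Big)^2\leq N_e^2\,\langle g|e^{2\kappa r_1}|g\rangle .
\end{equation}
This covers Gaussian and Slater orbitals, and the particle in a box used in Refs.~\cite{WH,VSDM}. Condition \eqref{eq:fmin} fails only if $f^2$ vanishes on entire spheres of radii $q_1,q_2$, possibly equal, with $q_1q_2=q_\star^2$. Since $\overline{f^2}$ is analytic, this can happen only at isolated DM masses, unless $f^2$ is identically zero.

\paragraph{The Partial Rate Matrix:} We approximate $K$ by a single sum,
\begin{equation}
\widetilde K^{(\ell)}_{mm'}=\frac{1}{2\mu_\chi^2m_\chi}\sum_{k=0}^{n-1}a_{k\ell m}\,\tilde b_{k\ell m'},\qquad\ell\leq L .
\label{eq:Ktilde}
\end{equation}
The halo coefficients $a$, defined in \eqref{eq:ab}, depend on the DM model only through $v_\star$. The target coefficients $\tilde b$, defined in \eqref{eq:btilde}, use $2n(L+1)(2L+1)$ values of $f^2$. Let $\widetilde R$ be the rate obtained by inserting $\widetilde K$ in \eqref{eq:GK}.

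\paragraph{Result 1 (Convergence):} \emph{For every halo, mediator mass and orientation,}
\begin{equation}
\big|R(\mathcal R)-\widetilde R(\mathcal R)\big|\leq2Q\,(L+2)\left[\frac{e^{-\alpha(L+1)}}{1-e^{-\alpha}}+\frac{2n\,e^{-2\beta n}}{1-e^{-2\beta}}\right]\langle R\rangle ,
\label{eq:result1}
\end{equation}
\emph{where the constants depend on neither $g_\chi$ nor $m_\phi$:}
\begin{equation}
Q=\frac{8e^{4\xi}M}{\fmin},\qquad
\alpha=\arcsinh\frac{\kappa}{q_+},\qquad
\beta=\arcsinh\frac{\delta}{\xi},\qquad
\delta=\min\Big(\frac12,\frac{\kappa}{2q_+}\Big).
\label{eq:constants}
\end{equation}

\paragraph{Result 2 (Cost):} \emph{Let the halo be a weighted list of $N_s$ velocities, whose speeds are integer multiples of $\Delta=2^{-D}\vmax$, and let $p\geq2n+L$. A table that does not depend on $m_\chi$, $m_\phi$, $E$ or $f^2$ can be built in $O(N_s\log N_s+N_sD(L+1)^2p^2)$ operations. For any threshold $v_\star\geq\Delta$, all of the $a_{k\ell m}$ are obtained from it in $O(D(L+1)^2p^2)$ operations. The resulting change in $\widetilde R$, at any orientation, is at most}
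\begin{equation}
\tfrac32\,Q\,(L+1)\sqrt n\;5^{2n+L}\,3^{-p}\,\langle R\rangle .
\label{eq:result2}
\end{equation}

\medskip\noindent
Choosing $n$, $L$ and $p$ proportional to $\log(1/\varepsilon)$ makes the total error smaller than $\varepsilon\langle R\rangle$. A new DM mass then costs $O(D\log^4(1/\varepsilon))$ operations, however long the list is. A new mediator, or a new target at the same $E$, costs $O(\log^4(1/\varepsilon))$.

\paragraph{Result 3 (Fixed Expansions):} \emph{Fix a target, energy and mediator, and an open interval of DM masses containing one at which the assumptions above hold. Consider any method that knows the halo only through $N\geq1$ linear functionals, fixed in advance and used for every mass. For some halo, some mass in the interval and some orientation, its error in $R$ is at least $c/N$. If the halo is required to lie within a fixed $C^r$ distance of a smooth reference distribution, positive at the threshold speeds of these masses, the error is still at least $c_r/N^{r+3/2}$. The constants $c,c_r>0$ are independent of $N$ and of the method.}

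\medskip\noindent
Result 3 applies to truncated expansions in linear wavelets, logarithmic wavelets and Zernike functions alike. Our method escapes it by reading a different small part of the table for each mass.

\subsection{Removing the Kinematic Scattering Matrix}

Define the rapidity $y$ by $q=q_\star e^y$. Then
\begin{equation}
\vmin=v_\star\cosh y,\qquad q\,dq=q^2dy ,
\end{equation}
and the allowed momenta are $|y|\leq\xi$. The points $\pm y$ probe the halo at the same speed. This two-to-one map is familiar from halo-independent analyses~\cite{Inelastic,CGT}. We combine the two branches into the folded response
\begin{equation}
\Phi(y,\hat q)\equiv\sum_{\pm}W(q_\star e^{\pm y})\,f^2(q_\star e^{\pm y}\hat q),\qquad W(q)\equiv q^2F_{\rm DM}^2(q),
\end{equation}
in terms of which \eqref{eq:radon} becomes
\begin{equation}
R(\mathcal R)=R_0\int_0^\xi\!dy\;\eta\big[v_\star\cosh y;\,\mathcal R\cdot\Phi(y,\cdot)\big],
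\qquad
\langle R\rangle=R_0\int_0^\xi\!dy\;\eta(v_\star\cosh y)\,\overline\Phi(y).
\label{eq:folded}
\end{equation}
As a function of speed, the rate has a square-root singularity at threshold. In \eqref{eq:folded} that singularity is gone: $\Phi$ is an even function of $y$, as smooth as the form factor itself.

The functions $u_k(x)=\sqrt{4k+1}\,P_{2k}(x)$, $k\geq0$, form an orthonormal basis on $0\leq x\leq1$. With $\Phi_{\ell m}=\int d\Omega\,Y_{\ell m}\Phi$, define
\begin{equation}
a_{k\ell m}\equiv\int_0^\xi\!dy\,u_k(y/\xi)\,\eta_{\ell m}(v_\star\cosh y),
\qquad
b_{k\ell m}\equiv\int_0^1\!dx\,u_k(x)\,\Phi_{\ell m}(\xi x).
\label{eq:ab}
\end{equation}
Expanding \eqref{eq:folded} in harmonics and applying Parseval's identity gives the exact formula
\begin{equation}
K^{(\ell)}_{mm'}=\frac{1}{2\mu_\chi^2m_\chi}\int_0^\xi\!dy\,\eta_{\ell m}(v_\star\cosh y)\,\Phi_{\ell m'}(y)
=\frac{1}{2\mu_\chi^2m_\chi}\sum_{k=0}^\infty a_{k\ell m}\,b_{k\ell m'} .
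\label{eq:exact}
\end{equation}
The matrix $\mathcal I$ of \eqref{eq:vsdm} has been replaced by the identity. In exchange, the coefficients now depend on the DM mass, so we must show both that few are needed and that they are cheap to find.

\subsection{Sampling the Form Factor}

Let $x_j$ and $\omega_j$ be the $n$ positive nodes of the $2n$-point Gauss--Legendre rule and their weights, so that $\sum_j\omega_j=1$. On the sphere, take $L+1$ Gauss--Legendre nodes in $\cos\theta$ and $2L+1$ equally spaced azimuths. This gives directions $\hat q_i$ with positive weights $\Omega_i$ that sum to $4\pi$. The target coefficients are
\begin{equation}
\tilde b_{k\ell m}\equiv\sum_{i,j}\Omega_i\,\omega_j\,u_k(x_j)\,Y_{\ell m}(\hat q_i)\,\Phi(\xi x_j,\hat q_i).
\label{eq:btilde}
\end{equation}
They define an approximate response
\begin{equation}
\widetilde\Phi(y,\hat q)=\sum_{k<n}\sum_{\ell\leq L,\,m}\tilde b_{k\ell m}\,u_k(y/\xi)\,Y_{\ell m}(\hat q)\equiv\Pi_{\rm ang}\Pi_{\rm rad}\Phi ,
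\end{equation}
where $\Pi_{\rm rad}$ and $\Pi_{\rm ang}$ denote the radial and angular parts of the operation.

Each rule integrates products of the retained basis functions exactly. These functions are therefore orthonormal in the discrete inner product, and each $\Pi$ is a projector. Its size is bounded by a standard argument for such ``hyperinterpolation'' operators~\cite{Sloan}. If the basis functions are $e_i$ and the weights sum to $\Sigma$, the Cauchy--Schwarz and Bessel inequalities give $|\Pi\psi|\leq(\Sigma\sum_ie_i^2)^{1/2}\sup|\psi|$. Using $\sum_{k<n}u_k^2\leq n(2n-1)$ and $\sum_{\ell\leq L,\,m}Y_{\ell m}^2=(L+1)^2/4\pi$, the operator norms in the supremum norm obey
\begin{equation}
\|\Pi_{\rm rad}\|\leq2n-1,\qquad\|\Pi_{\rm ang}\|\leq L+1 .
\label{eq:lebesgue}
\end{equation}

\paragraph{A Halo-Independent Error Bar:} By the definition of $a_{k\ell m}$, the rate $\widetilde R$ is exactly the first expression in \eqref{eq:folded} with $\Phi$ replaced by $\widetilde\Phi$. Applying \eqref{eq:positivity} to $\mathcal R\cdot(\Phi-\widetilde\Phi)$ at each $y$, we find
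\begin{equation}
\big|R(\mathcal R)-\widetilde R(\mathcal R)\big|\leq\epsilon_*\,\langle R\rangle,
\qquad
\epsilon_*\equiv\sup_{y,\hat q}\frac{|\Phi(y,\hat q)-\widetilde\Phi(y,\hat q)|}{\overline\Phi(y)} .
\label{eq:certificate}
\end{equation}
The number $\epsilon_*$ makes no reference to the halo. Checking it once validates the truncation for all velocity distributions and orientations. This step does not use \eqref{eq:local}.

\subsection{Exponential Convergence}
\label{sec:convergence}

Let $\mathcal E$ be the filled ellipse in the complex $y$ plane with foci $\pm\xi$ and semi-minor axis $\delta=\xi\sinh\beta$. Suppose that the following two properties hold for some $B$:
\begin{enumerate}
\item[(i)] For each $\hat q$, the function $\Phi(y,\hat q)$ is analytic inside $\mathcal E$, with $|\Phi|\leq B$.
\item[(ii)] For each $y\in[0,\xi]$, some combination of harmonics with $\ell\leq L$ approximates $\Phi(y,\cdot)$ uniformly to within $2Be^{-\alpha(L+1)}/(1-e^{-\alpha})$.
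\end{enumerate}
Since $\Phi$ is even, its Chebyshev series in $y/\xi$ has only even terms. By (i) and \eqref{eq:chebcoef}, the terms of degree $2n$ and higher add up to at most $2Be^{-2\beta n}/(1-e^{-2\beta})$. The remaining terms are reproduced by $\Pi_{\rm rad}$, and $\|1-\Pi_{\rm rad}\|\leq2n$. Hence
\begin{equation}
|(1-\Pi_{\rm rad})\Phi|\leq\frac{4nB\,e^{-2\beta n}}{1-e^{-2\beta}} .
\label{eq:radial}
\end{equation}
In the same way, (ii) and \eqref{eq:lebesgue} give
\begin{equation}
|(1-\Pi_{\rm ang})\Phi|\leq\frac{2(L+2)B\,e^{-\alpha(L+1)}}{1-e^{-\alpha}} .
\end{equation}
Now write $\Phi-\widetilde\Phi=(1-\Pi_{\rm ang})\Phi+\Pi_{\rm ang}(1-\Pi_{\rm rad})\Phi$ and use \eqref{eq:certificate}. This proves \eqref{eq:result1} for any $Q\geq B/\min\overline\Phi$. It remains to verify (i) and (ii) with the constants \eqref{eq:constants}.

\paragraph{The Mediator:} For $q=|q|e^{i\theta}$ with $|\theta|\leq\delta<\pi/2$ and any real $\mu$,
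\begin{equation}
|q^2+\mu^2|\geq{\rm Re}\big[e^{-i\theta}(q^2+\mu^2)\big]\geq(|q|^2+\mu^2)\cos\delta .
\label{eq:sector}
\end{equation}
So $W$ is analytic in this sector, with $|W(q)|\leq W(|q|)/\cos^2\delta$. For real $q$,
\begin{equation}
\Big|\frac{d\ln W}{d\ln q}\Big|=\Big|2-\frac{4q^2}{q^2+m_\phi^2}\Big|\leq2 .
\end{equation}
Writing $W_\star=W(q_\star)$, it follows that $e^{-2|y|}\leq W(q_\star e^y)/W_\star\leq e^{2|y|}$ for real $y$ and every $m_\phi$. In particular,
\begin{equation}
\min\overline\Phi\geq e^{-2\xi}\,W_\star\fmin .
\end{equation}

\paragraph{Radial Dependence:} On $\mathcal E$ we have $|{\rm Re}\,y|\leq\xi+\delta$ and $|{\rm Im}\,y|\leq\delta$. With $\delta$ as in \eqref{eq:constants}, this gives $|{\rm Im}\,q|\leq q_+e^\delta\delta\leq\kappa$. By \eqref{eq:local}, $f^2(q\hat q)$ is analytic in that strip and bounded by $M$. Since $\delta\leq1/2$,
\begin{equation}
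|\Phi|\leq\frac{2e^{2\delta}}{\cos^2\delta}\,e^{2\xi}W_\star M\leq8e^{2\xi}W_\star M\equiv B ,
\end{equation}
which is (i). The factor $W_\star$ cancels in $B/\min\overline\Phi$, leaving the $Q$ of \eqref{eq:constants}.

\paragraph{Angular Dependence:} For real $q\leq q_+$, regard $e^{iqrz}$ as a function of $z=\hat q\cdot\hat r$. On the ellipse with foci $\pm1$ and semi-minor axis $\sinh\alpha=\kappa/q_+$, it is bounded by $e^{\kappa r}$. By \eqref{eq:chebcoef}, its Chebyshev series truncated at degree $L$ has error at most $2e^{\kappa r}e^{-\alpha(L+1)}/(1-e^{-\alpha})$. A polynomial of degree $L$ in $\hat q\cdot\hat r$ contains only harmonics with $\ell\leq L$. Integrating against $C(\vec r)$, multiplying by $W\leq e^{2\xi}W_\star$ and adding the two branches proves (ii). This completes the proof of Result 1.

\paragraph{Variations:} A factor $v^b$ in $F_{\rm DM}^2$ can be absorbed into $g_\chi$, because the proof never uses its normalization. A factor $q^a$ multiplies $Q$ by at most $e^{|a|(2\xi+1/2)}$.

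The value of $\delta$ in \eqref{eq:constants} is often pessimistic, and any $\delta$ and $B$ satisfying (i) may be used in its place. For Gaussian orbitals, $f^2$ is a finite sum of polynomials times $e^{-s^2q^2+i\vec q\cdot\vec d}$. It is bounded in every sector $|\arg q|\leq\delta<\pi/4$, so such a $\delta$ is allowed at all DM masses.

\paragraph{Reusing the Samples:} A mass scan does not need new evaluations of $f^2$ at each mass. Let $q_{\rm max}$ be the largest $q_+$ in the scan, and along each $\hat q_i$ interpolate $f^2$ at Chebyshev points of $[0,q_{\rm max}]$. By \eqref{eq:local} and \eqref{eq:chebint}, the interpolation error $\Delta f$ falls exponentially with the number of points. By \eqref{eq:lebesgue}, it increases $\epsilon_*$ by at most $2(L+1)(2n-1)e^{4\xi}\Delta f/\fmin$. So $O(\log^3(1/\varepsilon))$ values of the form factor serve the whole scan.

\subsection{The Halo Table}
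\label{sec:table}

Changing variables back to $w=v_\star\cosh y$, the halo coefficients are
\begin{equation}
a_{k\ell m}=\int_{v_\star}^{\vmax}\!dw\,\eta_{\ell m}(w)\,H_k(w),
\qquad
H_k(w)\equiv\frac{u_k\big(\xi^{-1}\arccosh(w/v_\star)\big)}{\sqrt{w^2-v_\star^2}} .
\end{equation}
The function $\eta_{\ell m}$ may be rough, but it does not depend on the mass. The kernel $H_k$ depends on the mass, but it is smooth away from threshold. This is the setting of the fast multipole method~\cite{FMM}, and we borrow the use of Chebyshev interpolation on dyadic intervals from Ref.~\cite{AlpertRokhlin}.

Bisect $[0,\vmax]$ repeatedly, down to depth $D$, and call the intervals at all depths \emph{cells}. On each cell $I$, let $w_{Ij}$ be the $p$ Chebyshev points and $\lambda_{Ij}(w)$ their Lagrange polynomials. The table consists of
\begin{equation}
T_{Ij\ell m}\equiv\int_I\!dw\,\lambda_{Ij}(w)\,\eta_{\ell m}(w).
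\label{eq:table}
\end{equation}

Call a cell \emph{admissible} if it lies above $v_\star$ by at least its own length. The children of an admissible cell are admissible. The maximal admissible cells therefore tile $[w_1,\vmax]$, where $w_1$ is the first multiple of $\Delta$ at or above $v_\star+\Delta$. If no cell is admissible, set $w_1=\vmax$. A maximal cell of length $s$ has an inadmissible parent, so its distance from $v_\star$ lies in $[s,3s)$. Thus there are at most two maximal cells at each depth, and at most $2D$ in all. Their contribution to $a_{k\ell m}$ is evaluated as
\begin{equation}
\sum_{I\ \rm maximal}\ \sum_{j=1}^{p}T_{Ij\ell m}\,H_k(w_{Ij}).
\label{eq:farsum}
\end{equation}

The threshold region $[v_\star,w_1]$ has at most one multiple of $\Delta$ in its interior. It splits into at most two pieces with no listed speed inside. On each piece $\eta_{\ell m}$ is a polynomial in $w$, by \eqref{eq:etalm}. There we use the $y$ integral \eqref{eq:ab}, replacing its integrand by the interpolant at $p$ Chebyshev points. Appendix~\ref{app:table} bounds the errors and counts the operations, proving Result 2. It also treats halos given as continuous densities.

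\subsection{Form Factors That Are Not Analytic}
\label{sec:rough}

Eq.~\eqref{eq:exact} holds whenever $\Phi_{\ell m}$ is square integrable, and for any orthonormal basis $u_k$ on $[0,1]$. Suppose the exact coefficients $b$ are used, and the sum is cut off at $k<n$. Because $G^{(\ell)}$ is orthogonal, the Cauchy--Schwarz inequality bounds the error in the $\ell$th term of \eqref{eq:GK}, at every orientation, by
\begin{equation}
|\delta R_{(\ell)}|\leq R_0\,\Big(\sum_{k\geq n}\sum_ma_{k\ell m}^2\Big)^{1/2}\Big(\sum_{k\geq n}\sum_mb_{k\ell m}^2\Big)^{1/2}.
\label{eq:product}
\end{equation}
Both tails can be found from the retained coefficients, using
\begin{equation}
\sum_{k}a_{k\ell m}^2=\xi\int_0^\xi\!dy\,\eta_{\ell m}^2(v_\star\cosh y),
\qquad
\sum_{k}b_{k\ell m}^2=\frac1\xi\int_0^\xi\!dy\,\Phi_{\ell m}^2(y).
\end{equation}

Since \eqref{eq:product} is a product, it is enough for \emph{one} of the two inputs to be smooth. As an example, take the Standard Halo Model with dispersion $v_\sigma$, Earth speed $0<v_E<v_{\rm esc}$, and $\vmax=v_{\rm esc}+v_E$. With the polar axis along $\vec v_E$, only $m=0$ contributes, and~\cite{Aniso}
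\begin{equation}
\eta_{\ell0}(w)\propto\int_{-1}^{z_+}\!dz\,P_\ell(z)\Big[e^{-(w+v_Ez)^2/v_\sigma^2}-e^{-v_{\rm esc}^2/v_\sigma^2}\Big],
\qquad z_+=\min\Big(1,\frac{v_{\rm esc}-w}{v_E}\Big).
\end{equation}
On each side of $w=v_{\rm esc}-v_E$, this agrees with an entire function of $y$. Split the rapidity interval at that point, if it lies inside, and use Legendre polynomials on each part. By \eqref{eq:chebcoef}, the first factor in \eqref{eq:product} then falls faster than any exponential in $n$. So does the error in each $K^{(\ell)}$, for any square-integrable form factor. In this case we make no claim about the sum over $\ell$. If both inputs are rough, \eqref{eq:product} remains a valid error bar, but we do not claim fast convergence.

\subsection{Summary}

For a localized target the calculation has five steps:
\begin{enumerate}
\item Choose $n$ and $L$ from \eqref{eq:result1}, or more economically from \eqref{eq:certificate}. Choose $p$ from \eqref{eq:result2}.
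\item For each halo, build the table \eqref{eq:table}.
\item For each halo and threshold $v_\star$, find $a_{k\ell m}$ from the maximal admissible cells and the threshold region.
\item For each target and DM model, find $\tilde b_{k\ell m}$ from \eqref{eq:btilde}.
\item For each combination, form $\widetilde K$ from \eqref{eq:Ktilde}.
\end{enumerate}
The output has the normalization of Ref.~\cite{VSDM}, so scans over orientation proceed from \eqref{eq:GK} unchanged.

\section{The Limits of a Fixed Velocity Basis}
\label{sec:lower}

We now prove Result 3 by constructing two halos with the same $N$ coefficients and different rates. The linear algebra is a standard device from the theory of $n$-widths~\cite{Pinkus}. The physical input is the threshold singularity, which moves across the velocity distribution as the mass varies.

\paragraph{The Threshold Singularity:} Label the mass by $s=v_\star$. The average rate $\langle R\rangle$ depends only on the distribution of speeds. For DM of a single speed $v$ it vanishes when $v\leq s$. Otherwise, by \eqref{eq:folded}, it equals
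\begin{equation}
\Gamma(v,s)=\frac{R_0}{v}\int_0^\zeta\!dy\;\overline\Phi(y),\qquad\zeta=\arccosh(v/s).
\end{equation}
The function $\overline\Phi$ is analytic in $y$ and $s$ and even in $y$. So the integral is $\zeta$ times an analytic function of $\zeta^2$ and $s$. Also, $\zeta^2$ is analytic in $v/s$ near 1, with a simple zero there. Let $s_0$ be a threshold in the given interval at which \eqref{eq:fmin} holds, so that $\overline\Phi(0)>0$. Then $\Gamma/\sqrt{v-s}$ extends to a positive analytic function near $v=s=s_0$. On a small closed interval $V$ around $s_0$, there are therefore constants $A_0,A_1>0$ with
\begin{equation}
\Gamma(v,s)\geq A_0\sqrt{v-s},\qquad|\partial_s^2\Gamma(v,s)|\leq A_1(v-s)^{-3/2},\qquad s<v\ \text{ in }V .
\label{eq:Gamma}
\end{equation}

\paragraph{An Invisible Perturbation:} Fix $Z\geq3$ so large that $8A_1Z^{-3/2}\leq A_0/5$, and set
\begin{equation}
h=\frac{|V|}{(2N+3)Z},\qquad v_j=\min V+jZh,\qquad j=1,\ldots,2N+2 .
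\end{equation}
Let $\sigma_j$ be any normalized distribution with speeds in $[v_j-h/2,v_j]$. It may be a cold stream, an isotropic shell, or a smooth bump. Consider $\nu=\sum_jc_j\sigma_j$, and require that $\sum_jc_j=0$ and that all $N$ functionals vanish on $\nu$. The allowed vectors $c$ form a subspace of $\mathbb R^{2N+2}$ of dimension at least $N+1$.

The orthogonal projector $P$ onto this subspace has trace at least $N+1$, so some diagonal entry has $P_{ii}\geq1/2$. The $i$th column of $P$ is an allowed vector, with $c_i=P_{ii}$ and $\sum_jc_j^2=P_{ii}$. For this vector,
\begin{equation}
\frac{\max_j|c_j|}{\sum_j|c_j|}\geq\frac{P_{ii}}{\sqrt{(2N+2)P_{ii}}}\geq\frac{1}{2\sqrt{N+1}} .
\label{eq:spike}
\end{equation}

\paragraph{Its Effect on the Rate:} Let $\mathcal D(s)=\int\Gamma(v,s)\,d\nu$, and choose $j$ to maximize $|c_j|$. Examine the second difference
\begin{equation}
\mathcal D(v_j-h)-2\mathcal D(v_j)+\mathcal D(v_j+h).
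\end{equation}
The components $\sigma_i$ with $i<j$ are below all three thresholds and contribute nothing. The component $\sigma_j$ contributes only to the first term, with magnitude at least $|c_j|A_0\sqrt{h/2}$. For $t\geq1$, the speeds in $\sigma_{j+t}$ exceed all three thresholds by at least $(tZ-3/2)h\geq tZh/2$. By \eqref{eq:Gamma}, these components together contribute at most
\begin{equation}
|c_j|\,h^2A_1\sum_{t\geq1}(tZh/2)^{-3/2}\leq8A_1Z^{-3/2}\,|c_j|\sqrt h\leq\tfrac15A_0|c_j|\sqrt h .
\end{equation}
The second difference thus has magnitude at least $\frac12A_0|c_j|\sqrt h$. At one of the three masses,
\begin{equation}
|\mathcal D|\geq\tfrac18A_0\sqrt h\,\max_j|c_j| .
\label{eq:gap}
\end{equation}

\paragraph{General Halos:} Rescale $c$ so that $\sum_j|c_j|=2$. Then $\nu=g_+-g_-$ is a difference of two normalized halos, and \eqref{eq:spike} gives $\max|c_j|\geq(N+1)^{-1/2}$. The method returns the same answer for both halos. For one of them, at some orientation, it must be wrong by at least
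\begin{equation}
\frac{|\mathcal D|}{2}\geq\frac{A_0}{16}\sqrt{\frac{|V|}{Z(2N+3)(N+1)}}\;\geq\;\frac cN .
\end{equation}
The average rates of normalized halos are bounded uniformly for $s\in V$, so the relative error obeys a bound of the same form. Mixing both halos equally with a Standard Halo Model only halves $c$. If the $\sigma_j$ are chosen isotropic, only the $\ell=0$ coefficients count towards $N$, so that $N=N_v$ in \eqref{eq:vsdm}.

\paragraph{Smooth Halos:} Let $g_0$ be the smooth reference distribution, which is positive for speeds in $V$. Take the $\sigma_j$ to be smooth isotropic bumps, whose derivatives through order $r$ are $O(h^{-r-1})$. Rescale $c$ so that $\max|c_j|=\gamma h^{r+1}$. For a small $\gamma$ independent of $N$, both $g_0\pm\nu$ are normalized, nonnegative, and within the prescribed $C^r$ distance of $g_0$. They have the same coefficients, so \eqref{eq:gap} forces an error of at least $\frac18A_0\gamma h^{r+3/2}$. This completes the proof of Result 3.

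\section{Performance}
\label{sec:performance}

Table~\ref{tab:cost} lists the work that must be repeated during a scan. The target step consists of one radial transform for each direction and one separable spherical transform for each $k$. By Result 3, a fixed basis needs $N_v\gtrsim1/\varepsilon$ to guarantee accuracy $\varepsilon$ for all halos and masses. By Results 1 and 2, our $n$ and $p$ need only be $O(\log(1/\varepsilon))$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Step & Repeated for each & Wavelets & Rapidity basis\\
\hline\hline
Kinematic matrix & DM model, $E$ & $N_vN_qL$ & none\\
Halo coefficients & halo, $v_\star$ & stored & $DL^2p^2$\\
Target coefficients & target, DM model, $E$ & stored & $n^2L^2+nL^3$\\
Partial rate matrix & combination of all & $N_vN_qL^2+N_qL^3$ & $nL^3$\\
\hline
\end{tabular}
\caption{Operation counts up to constant factors, after the one-time projection or tabulation of the inputs. The wavelet entry in the last row assumes that \eqref{eq:vsdm} is evaluated as two successive matrix products.}
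\label{tab:cost}
\end{table}

\paragraph{An Example:} The bounds can be evaluated by hand for the $1s\to2p_z$ transition of hydrogen. In units of the Bohr momentum, 3.729\,keV, its form factor is
\begin{equation}
f^2(\vec q)=\frac{72\,q^2\cos^2\theta}{(q^2+9/4)^6},\qquad E=10.2\,\text{eV}.
\end{equation}
Take $m_\chi=10$\,MeV, a heavy mediator, and $\vmax=820$\,km/s. Then $q_\star^2\simeq14.67$, $v_\star\simeq428$\,km/s, and $\xi<1.27$. The angular projection is exact at $L=2$, so only the radial error \eqref{eq:radial} remains.

Write $Wf^2=72\cos^2\theta\,\psi(q)$, with $\psi=q^4/(q^2+9/4)^6$. The maximum of $\psi$ lies at $q^2=9/8$ and is below $8.6\times10^{-4}$. Since $q_\star^2e^{-2\xi}>9/8$, the function $\psi$ decreases throughout the allowed range, and
\begin{equation}
\overline\Phi\geq24\,\psi(q_\star)>24\times9.1\times10^{-6}.
\end{equation}
Choose $\delta=1$, which gives $\beta>0.72$. By \eqref{eq:sector}, $|\psi(q)|\leq40.3\,\psi(|q|)$ on $\mathcal E$, so we may take $B=5.0$ and $Q=2.3\times10^4$. Then
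\begin{equation}
\epsilon_*\leq1.21\times10^5\;n\,e^{-1.44n}.
\end{equation}
Keeping $n=15$, $20$ or $25$ terms guarantees an error below $10^{-3}$, $10^{-6}$ or $10^{-9}$ of $\langle R\rangle$, for every velocity distribution and orientation. For $n=20$, taking $p=88$ in \eqref{eq:result2} keeps the total error below $10^{-6}\langle R\rangle$. With $D=20$, the sums \eqref{eq:farsum} then take fewer than $7\times10^5$ multiplications, however many particles the halo contains.

For comparison, the benchmark of Ref.~\cite{VSDM} uses $N_v=N_q=256$. At this $\vmax$, that basis cannot distinguish streams whose speeds share a cell of width 3.2\,km/s.

\section{Conclusion}

For a localized target, the partial rate matrix can be computed with an error that falls exponentially and is bounded in advance, even if the halo consists of cold streams or raw simulation particles. The same bound covers every mediator mass and every detector orientation. It follows from two facts: the folded response is analytic in rapidity, and the Radon transform of the halo is nonnegative.

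No single list of halo coefficients can achieve this for all DM masses, because the kinematic threshold moves with the mass. A table of coefficients on dyadic cells can, since each mass needs only the cells adapted to its own threshold. It remains to measure the speed of an implementation, and to find equally efficient methods for the case in which both the halo and the material response are rough.

\appendix

\section{Polynomial Approximation}

For $\varrho>1$, let $E_\varrho$ be the ellipse with foci $\pm1$ and semi-axes $(\varrho\pm\varrho^{-1})/2$. Suppose that $\psi$ is analytic inside $E_\varrho$, with $|\psi|\leq B$. Then its Chebyshev coefficients $c_j$, and its interpolant $\psi_p$ at $p\geq2$ Chebyshev points, satisfy (Theorems 8.1 and 8.2 of Ref.~\cite{ATAP})
\begin{align}
|c_j|&\leq2B\varrho^{-j},\label{eq:chebcoef}\\
\sup_{[-1,1]}|\psi-\psi_p|&\leq\frac{4B\,\varrho^{-(p-1)}}{\varrho-1}.\label{eq:chebint}
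\end{align}
For $\varrho=3$, the right side of \eqref{eq:chebint} is $6B\,3^{-p}$, and the ellipse lies in the disk of radius $5/3$.

We also use Bernstein's growth inequality. A polynomial $S$ of degree at most $j$ obeys $|S(z)|\leq\varrho^j\sup_{[-1,1]}|S|$ on $E_\varrho$, by the maximum principle applied to $t^{-j}S((t+t^{-1})/2)$ on $|t|\geq1$. The disk $|z|\leq9/4$ lies inside $E_5$, so
\begin{equation}
|S(z)|\leq5^j\sup_{[-1,1]}|S|,\qquad|u_k(z)|\leq2\sqrt n\;25^k\qquad\text{for }|z|\leq\tfrac94,\ k<n .
\label{eq:growth}
\end{equation}

\section{Accuracy and Cost of the Halo Table}
\label{app:table}

Define $\tilde b_k(\hat q)=\sum_{\ell\leq L,\,m}\tilde b_{k\ell m}Y_{\ell m}(\hat q)$, so that
\begin{equation}
\widetilde R=R_0\sum_{k<n}\int_0^\xi\!dy\,u_k(y/\xi)\,\eta\big[v_\star\cosh y;\,\mathcal R\cdot\tilde b_k\big].
\end{equation}
The radial sum in \eqref{eq:btilde} has magnitude at most $B$, by the Cauchy--Schwarz inequality. So \eqref{eq:lebesgue} gives
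\begin{equation}
\sup|\tilde b_k|\leq(L+1)B .
\label{eq:bk}
\end{equation}

\subsection{Admissible Cells}

Let $I=[w_0-r,w_0+r]$ be admissible, so that $w_0-v_\star\geq3r$. Write $J(w)=(w^2-v_\star^2)^{-1/2}$ and $y(w)=\arccosh(w/v_\star)$, with $y'=J$. Both are analytic on the disk $|w-w_0|\leq5r/3$. For $w$ in this disk and $w'\in I$,
\begin{equation}
\frac{w'\pm v_\star}{|w\pm v_\star|}\leq\frac{3r+r}{3r-5r/3}=3,
\qquad\text{and so}\qquad|J(w)|\leq3J(w').
\end{equation}
Taking $w'=w_0+r$ gives $|y(w)-y(w_0)|\leq5rJ(w_0+r)$. Since $J$ decreases on the real axis,
\begin{equation}
\xi\geq\int_{v_\star}^{w_0+r}\!J\,dw\geq4rJ(w_0+r).
\end{equation}
Therefore $|y(w)|\leq9\xi/4$ on the disk. By \eqref{eq:growth}, $|H_k(w)|\leq6\sqrt n\,25^kJ(w')$ there, for every $w'\in I$.

The sum \eqref{eq:farsum} is the exact integral of $\eta_{\ell m}$ against the interpolant $\widetilde H_k$ of $H_k$. By \eqref{eq:chebint} and $\sum_{k<n}25^k\leq25^n/24$,
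\begin{equation}
\sum_{k<n}|H_k(w)-\widetilde H_k(w)|\leq\tfrac32\sqrt n\;25^n\,3^{-p}\,J(w),\qquad w\in I .
\end{equation}
Using \eqref{eq:positivity}, \eqref{eq:bk} and $J\,dw=dy$, the error in the rate from this cell is at most
\begin{equation}
\tfrac32\,(L+1)B\sqrt n\;25^n\,3^{-p}\;R_0\int_{y(I)}\!dy\,\eta(v_\star\cosh y).
\label{eq:farerr}
\end{equation}

\subsection{The Threshold Region}

Since $w_1<v_\star+2\Delta$ and $\cosh y\geq1+y^2/2$, this region ends at a rapidity $y_1\leq2\sqrt{\Delta/v_\star}\leq2$. Consider one of its pieces, $[y_a,y_b]$. The particles that contribute to it are those with $v_i\geq v_\star\cosh y_b$. A particle of weight $g_i$ adds to the $k$th integrand the term
\begin{equation}
\frac{g_i}{v_i}\,u_k(y/\xi)\,S\Big(\frac{v_\star\cosh y}{v_i}\Big),\qquad S(z)=(\mathcal R\cdot\tilde b_k)^\circ(z,\hat v_i).
\end{equation}
The circle average $S$ is a polynomial of degree at most $L$, and it is bounded by $(L+1)B$ on $[-1,1]$.

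On the $\varrho=3$ ellipse of this piece, $|y|\leq4y_b/3$. Hence $|y/\xi|\leq4/3$, and
\begin{equation}
\Big|\frac{v_\star\cosh y}{v_i}\Big|\leq\frac{\cosh(4y_b/3)}{\cosh y_b}\leq e^{y_b/3}<\frac94 .
\end{equation}
By \eqref{eq:growth}, the term is bounded on the ellipse by $(g_i/v_i)\,2\sqrt n\,25^k\,5^L(L+1)B$. Apply \eqref{eq:chebint}, and sum over $k$ and over the particles. Their weights $g_i/v_i$ add up to the constant value of $\eta$ on the piece. The error in the rate is at most
\begin{equation}
\tfrac12\,(L+1)B\sqrt n\;5^{2n+L}\,3^{-p}\;R_0\int_{y_a}^{y_b}\!dy\,\eta(v_\star\cosh y).
\label{eq:nearerr}
\end{equation}
Now add \eqref{eq:farerr} and \eqref{eq:nearerr} over all cells and pieces. Since $\langle R\rangle\geq R_0\min\overline\Phi\int_0^\xi\eta\,dy$ and $Q\geq B/\min\overline\Phi$, this proves \eqref{eq:result2}.

\paragraph{Continuous Distributions:} The bound \eqref{eq:farerr} holds for any halo, provided that the entries \eqref{eq:table} have been integrated in advance. For such a halo the threshold region may simply be omitted. By \eqref{eq:positivity}, \eqref{eq:bk} and the monotonicity of $\eta$, this adds an error of at most
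\begin{equation}
\frac{4Q(L+1)\,n^{3/2}}{\bar y}\sqrt{\frac{\Delta}{v_\star}}\;\langle R\rangle,
\qquad\bar y\equiv\frac{1}{\eta(v_\star)}\int_0^\xi\!dy\,\eta(v_\star\cosh y).
\end{equation}
Here $\bar y$ is the mean of $\arccosh(v/v_\star)$ over the DM above threshold, weighted by $1/v$. A depth $D=O(\log(1/\varepsilon)+|\log\bar y|)$ is then sufficient. The one-time cost of the table depends on how the density is specified, and is not covered by Result 2.

\subsection{Operation Count}

Sort the list by speed. Between consecutive speeds, \eqref{eq:etalm} shows that $\eta_{\ell m}$ is a polynomial of degree at most $\ell$. All of these polynomials are found in one sweep from high to low speed, adding one particle at a time. This takes $O(N_s(L+1)^3)$ operations.

We store \eqref{eq:table} only for \emph{occupied} cells, meaning those with a listed speed in their interior. At each depth there are at most $N_s$ of them, and the speeds cut them into at most $2N_s$ pieces. On each piece the integrand of \eqref{eq:table} is a polynomial of degree less than $p+L\leq2p$. A $p$-point Gauss rule is therefore exact, and it takes $O((L+1)^2p^2)$ operations for all $j,\ell,m$. Summing over pieces and depths gives the construction cost in Result 2.

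Each unoccupied child of an occupied cell keeps a pointer to its polynomials, as does the root if it is unoccupied. For a given $v_\star$ we descend the tree, visiting a bounded number of cells at each depth. If a maximal admissible cell is unoccupied, its entries are computed when needed by the same Gauss rule. Evaluating the $H_k$ by the Legendre recursion and forming the sums takes $O((L+1)^2np)$ operations per cell. There are at most $2D$ cells and two threshold pieces, so the total is $O(D(L+1)^2p^2)$. This completes the proof of Result 2.

\end{document}
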